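\documentclass[letterpaper,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{Diag}
\newcommand{\tran}{^{\mathsf{T}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\qbf}{\mathbf{q}}
\newcommand{\rbf}{\mathbf{r}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Kbf}{\mathbf{K}}
\newcommand{\Lbf}{\mathbf{L}}
\newcommand{\Sbf}{\mathbf{S}}
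\newcommand{\taubf}{\boldsymbol{\tau}}
\newcommand{\nubf}{\boldsymbol{\nu}}

\title{An Energy Proof of the Convergence Conditions for
Damped Approximate Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized approximate message passing (GAMP) estimates a random vector from
noisy observations of a linear transform $\Abf$, but it can diverge when
$\Abf$ is far from i.i.d. Rangan, Schniter, Fletcher, and Sarkar determined how
much damping makes Gaussian GAMP with scalar stepsizes converge at every noise
level. They also gave a sufficient condition for the local stability of GAMP
with strictly convex costs. This paper gives a short, self-contained proof of
both theorems. The linearized algorithm is a leapfrog scheme with losses, so it
dissipates an explicit quadratic energy. It converges if this energy is
positive definite and diverges if the energy takes a negative value. The sharp
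damping threshold then follows from a one-line polynomial identity. The same
argument weakens the local stability condition to one that is necessary and
sufficient in the Gaussian case.
\end{abstract}

\section{Introduction}

Suppose that a vector $\xbf\in\R^n$ with independent components
$x_j\sim P(x_j)$ is to be recovered from data $\ybf\in\R^m$ with likelihood
$\prod_i P(y_i|z_i)$, where
\begin{equation}
  \zbf=\Abf\xbf
\end{equation}
and $\Abf\in\R^{m\times n}$ is known. Approximate message passing (AMP)
\cite{DMM} and its generalization GAMP \cite{Rangan} approach this problem by
alternating scalar estimation steps with multiplications by $\Abf$ and
$\Abf\tran$. When $\Abf$ is large and i.i.d.\ zero-mean Gaussian, a state
evolution describes the iterates \cite{BM}. For other matrices, the iterates
may grow without bound \cite{CZK,Vila}.

Rangan, Schniter, Fletcher, and Sarkar \cite{RSFS} quantified how damping
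removes this instability. Their main theorem treats Gaussian priors and
likelihoods with scalar stepsizes. It identifies a threshold on
$\|\Abf\|_2^2/\|\Abf\|_F^2$, depending on the damping and the dimensions, below
which GAMP converges at every signal-to-noise ratio (SNR) and above which it
diverges at high SNR. A second theorem gives a sufficient condition for local
stability with more general estimation functions. Later algorithms, such as the
sparse Bayesian learning method of \cite{ASR}, rely on this analysis. We know
of no other proof of the two theorems.

The argument in \cite{RSFS} is spectral and runs through six lemmas. A Schur
complement first reduces stability to the invertibility of a matrix that
depends on a complex parameter. For the main theorem, the Jury test then gives
a threshold at each SNR. This threshold is shown to be monotone by implicit
differentiation of the stepsize equations, and its limit is computed separately
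for $m\geq n$ and $m<n$. The local stability theorem needs a different
argument, on convex hulls in the complex plane.

Our first contribution is to replace both spectral arguments by one inequality
(see Lemma~\ref{lem:energy}). For an explicit quadratic form $E$ and some
$c>0$, each linearized iteration $\ebf\mapsto\ebf_+$ of the error satisfies
\[
  E(\ebf_+)\leq E(\ebf)-c\,|E(\ebf)|.
\]
Thus a positive definite energy decays geometrically, and a negative energy
grows geometrically in magnitude. The local stability theorem is immediate,
under a weaker hypothesis (see Theorem~\ref{thm:local}).

Our second contribution is to remove the optimization over the SNR. A
polynomial identity, \eqref{eq:identity} below, writes the threshold at any
given SNR as the threshold of \cite{RSFS} plus a positive remainder that
vanishes at high SNR. This gives both halves of the main theorem (see
Theorem~\ref{thm:main}). Its entire proof is in Appendices~\ref{app:energy}
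and~\ref{app:main}.

The energy method itself is not new. The balance \eqref{eq:balance} is the
standard one for leapfrog discretizations of Maxwell's equations in lossy
media; a matrix form close to ours appears in Bekmambetova, Zhang, and Triverio
\cite[Thm.~1]{BZT}. Its lossless case was used for alternating gradient
descent-ascent by Bailey, Gidel, and Piliouras \cite{BGP}. Proving instability
with an indefinite form is a classical idea of Lyapunov and Chetaev. From
\cite{RSFS} we keep the linearization and its diagonal rescaling, and also the
relation $mq_s=nq_x$, which is noted there in averaged form for another
purpose. Everything that we use is derived below.

\emph{Notation}: As in \cite{RSFS}, $\ubf.\vbf$ and $\ubf./\vbf$ are the
component-wise product and quotient, $\tau$ marks a variance, and $\nu$ marks a
precision. Inequalities between vectors are component-wise, and $\one$ is the
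all-ones vector. The Euclidean, spectral, and Frobenius norms are $\|\cdot\|$,
$\|\cdot\|_2$, and $\|\cdot\|_F$. We write $\diag(\cdot)$ for a diagonal or
block-diagonal matrix and $(\ubf,\vbf)$ for a stacked column vector.

\section{Damped GAMP}

\subsection{Review of the Algorithm}

Fix damping constants $\theta_s,\theta_x\in(0,1]$. The damped GAMP algorithm of
\cite{RSFS} updates the state $(\sbf^{t-1},\xbf^t)\in\R^m\times\R^n$ by
\begin{subequations}\label{eq:gamp}
\begin{align}
  \pbf^t &= \sbf^{t-1}+\nubf_p^t.\Abf\xbf^t,\\
  \sbf^t &= (1-\theta_s)\sbf^{t-1}+\theta_s g_s(\pbf^t,\nubf_p^t),\\
  \rbf^t &= \xbf^t-\taubf_r^t.\Abf\tran\sbf^t,\\
  \xbf^{t+1} &= (1-\theta_x)\xbf^t+\theta_x g_x(\rbf^t,\taubf_r^t).
\end{align}
\end{subequations}
The estimation functions $g_s$ and $g_x$ act component-wise and encode the
likelihood and the prior. A prime on either one denotes the vector of
derivatives in the first argument. The positive \emph{stepsizes} $\nubf_p^t$
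and $\taubf_r^t$ are either held fixed or generated from some
$\taubf_x^0>\zero$ by
\begin{subequations}\label{eq:steps}
\begin{align}
  \one./\nubf_p^t &= \Sbf\taubf_x^t, &
  \nubf_s^t &= \nubf_p^t.g_s'(\pbf^t,\nubf_p^t),\\
  \one./\taubf_r^t &= \Sbf\tran\nubf_s^t, &
  \taubf_x^{t+1} &= \taubf_r^t.g_x'(\rbf^t,\taubf_r^t).
\end{align}
\end{subequations}
The \emph{vector-stepsize} algorithm \cite[Alg.~1]{RSFS} has $\Sbf=\Abf.\Abf$.
The \emph{scalar-stepsize} algorithm \cite[Alg.~2]{RSFS} corresponds to
\begin{equation}\label{eq:Sscalar}
  \Sbf=\frac{\|\Abf\|_F^2}{mn}\one\one\tran .
\end{equation}
For \eqref{eq:steps} to make sense, $\Sbf$ must have no zero row or column. In
the scalar case this only means that $\Abf\neq\zero$.

\subsection{Relation to Leapfrog Schemes}

The updates \eqref{eq:gamp} are staggered: $\sbf$ is advanced using $\Abf\xbf$,
and $\xbf$ is then advanced using $-\Abf\tran\sbf$ at the new value of $\sbf$.
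The leapfrog scheme for Maxwell's equations advances the magnetic and electric
fields in the same way, with a discrete curl in place of $\Abf$. Derivatives
$g_s',g_x'$ smaller than one play the part of losses. The discrete energy of
such a scheme is positive definite under a Courant--Friedrichs--Lewy (CFL)
bound on the time step \cite{BZT}. The conditions in Theorems~\ref{thm:main}
and~\ref{thm:local} can be read as CFL bounds, in which damping shortens the
time step.

\section{Damped Gaussian GAMP}

\subsection{Gaussian GAMP}

Let the prior be Gaussian with mean $\xbf_0$ and variances $\taubf_0>\zero$,
and let $\ybf-\Abf\xbf$ be Gaussian noise with precisions $\nubf_w>\zero$.
\emph{Gaussian GAMP} (GGAMP) uses the corresponding affine estimation functions
\begin{subequations}\label{eq:gauss}
\begin{align}
  g_s(\pbf,\nubf_p) &= \qbf_s.(\pbf-\nubf_p.\ybf),\\
  g_x(\rbf,\taubf_r) &= \qbf_x.(\rbf-\xbf_0)+\xbf_0,
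\end{align}
\end{subequations}
whose slopes
\begin{equation}\label{eq:slopes}
  \qbf_s=\nubf_w./(\nubf_w+\nubf_p),\quad
  \qbf_x=\taubf_0./(\taubf_0+\taubf_r)
\end{equation}
have components in $(0,1)$. For any stepsizes and damping, a state
$(\sbf^*,\xbf^*)$ is fixed by \eqref{eq:gamp} exactly when
\begin{equation}\label{eq:fixed}
  \sbf^*=\nubf_w.(\Abf\xbf^*-\ybf),\quad
  \xbf^*=\xbf_0-\taubf_0.\Abf\tran\sbf^*.
\end{equation}
Eliminating $\sbf^*$ gives the normal equations for the posterior mean, with
the positive definite matrix
$\Abf\tran\diag(\nubf_w)\Abf+\diag(\one./\taubf_0)$. So the fixed point exists
and is unique.

We say that GGAMP \emph{converges} if its state tends to $(\sbf^*,\xbf^*)$ from
every initial state. We say that it \emph{diverges} if its state is unbounded
for every initial state outside a proper affine subspace.\footnote{The usual
initialization $\sbf^{-1}=\zero$ does not avoid divergence. By
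\eqref{eq:fixed}, $\ybf=\Abf\xbf_0-[\Abf\diag(\taubf_0)\Abf\tran+
\diag(\one./\nubf_w)]\sbf^*$, so the initial error $(-\sbf^*,\xbf^0-\xbf^*)$ is
an affine bijective function of $(\ybf,\xbf^0)$. Since the error recursion does
not involve $\ybf$, the state is then unbounded for almost every
$(\ybf,\xbf^0)$.}

\subsection{Convergence of the Stepsizes}

Under \eqref{eq:gauss}, the recursion \eqref{eq:steps} involves neither the
state nor the damping:
\begin{subequations}\label{eq:var}
\begin{align}
  \one./\nubf_s^t &= \Sbf\taubf_x^t+\one./\nubf_w,\label{eq:vars}\\
  \one./\taubf_x^{t+1} &= \Sbf\tran\nubf_s^t+\one./\taubf_0.\label{eq:varx}
\end{align}
\end{subequations}
The following preliminary fact is deduced in \cite{RSFS} from a theorem of
Yates \cite{Yates}. We include a direct proof.

\medskip
\begin{theorem}[{\cite[Thm.~1]{RSFS}}]\label{thm:steps}
The GGAMP stepsize recursion, vector or scalar, has a unique positive fixed
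point and converges to it from every $\taubf_x^0>\zero$. This fixed point does
not depend on $\theta_s$ or $\theta_x$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:steps}.
\end{IEEEproof}

\section{Scalar-Stepsize GGAMP Convergence}

\subsection{Scalar-Stepsize GGAMP}

Now take $\Sbf$ from \eqref{eq:Sscalar} and identical variances, so that
$\nubf_w=\nu_w\one$ and $\taubf_0=\tau_0\one$. As in \cite{RSFS}, we hold the
stepsizes at their fixed point. They and the slopes \eqref{eq:slopes} are then
scalars, and \eqref{eq:steps} reads
\begin{subequations}\label{eq:scalar}
\begin{align}
  1/\nu_p &= \|\Abf\|_F^2\,\tau_x/m, & \nu_s &= q_s\nu_p,\\
  1/\tau_r &= \|\Abf\|_F^2\,\nu_s/n, & \tau_x &= q_x\tau_r.
\end{align}
\end{subequations}

\subsection{Convergence}

We can now state the main theorem.

\medskip
\begin{theorem}[{\cite[Thm.~2]{RSFS}}]\label{thm:main}
Let
\begin{equation}\label{eq:Gamma}
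  \Gamma:=\frac{2}{\theta_s\theta_x mn}\times
  \begin{cases}
    (2-\theta_s)m+\theta_s n & \text{if } m\geq n,\\
    (2-\theta_x)n+\theta_x m & \text{if } m\leq n.
  \end{cases}
\end{equation}
For any $\Abf\neq\zero$, scalar-stepsize GGAMP with identical variances behaves
as follows.
\begin{enumerate}
\item[(a)] If $\|\Abf\|_2^2/\|\Abf\|_F^2\leq\Gamma$, it converges for all
$\nu_w,\tau_0>0$.
\item[(b)] If $\|\Abf\|_2^2/\|\Abf\|_F^2>\Gamma$, it diverges for all
sufficiently large values of $\nu_w\tau_0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}
\medskip

The statement in \cite{RSFS} omits the case of equality in (a), which needs no
extra work. Appendix~\ref{app:adaptive} shows that the theorem also holds when
the stepsizes are updated by \eqref{eq:steps} during the run.

To interpret the threshold, let
$\kappa(\Abf):=\min\{m,n\}\|\Abf\|_2^2/\|\Abf\|_F^2$, which compares the
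largest squared singular value with the average one. Since
$\theta_s\theta_x\min\{m,n\}\Gamma\in(2,4]$, case (a) applies whenever
$\theta_s\theta_x\kappa(\Abf)\leq2$, and case (b) applies whenever
$\theta_s\theta_x\kappa(\Abf)>4$.

\subsection{Examples}

The proof also shows what happens at a given noise level. Without damping, the
outcome is particularly simple (see the end of Appendix~\ref{app:main}): GGAMP
converges if and only if
\begin{equation}\label{eq:undamped}
  \|\Abf\|_2^2<\frac{2(m+n)}{mn}\|\Abf\|_F^2+\frac{1}{\nu_w\tau_0}.
\end{equation}

\paragraph{Square matrices}
If $m=n$ and $\mathrm{SNR}:=\nu_w\tau_0\|\Abf\|_F^2/m$, then
\eqref{eq:undamped} becomes $\kappa(\Abf)<4+1/\mathrm{SNR}$.

\paragraph{Low-rank matrices}
If $\Abf$ has $\ell$ nonzero singular values, all equal to one, then
\eqref{eq:undamped} becomes $\nu_w\tau_0[1-2\ell(m+n)/(mn)]<1$. So the undamped
algorithm converges at every noise level exactly when $\ell\geq mn/(2m+2n)$.

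\section{Local Stability for Strictly Convex Functions}\label{sec:local}

We return to general estimation functions, with arbitrary fixed stepsize vectors
$\nubf_p,\taubf_r>\zero$. Scalar stepsizes are the special case of constant
vectors. Let $(\sbf^*,\xbf^*)$ be a fixed point of \eqref{eq:gamp}, with
associated $\pbf^*$ and $\rbf^*$. It is \emph{locally stable} if the state tends
to it from every initial state in some neighborhood. We assume that the
derivatives
\begin{equation}\label{eq:q}
  \qbf_s:=g_s'(\pbf^*,\nubf_p),\quad \qbf_x:=g_x'(\rbf^*,\taubf_r)
\end{equation}
exist and have components in $(0,1)$. This holds for GGAMP, and it is implied
by the assumptions of \cite[Sec.~V]{RSFS}, which are designed for smooth
strictly convex costs. The row-column normalized matrix of \cite{RSFS} is
\begin{equation}\label{eq:At}
  \At:=\diag(\nubf_p.\qbf_s)^{1/2}\,\Abf\,\diag(\taubf_r.\qbf_x)^{1/2}.
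\end{equation}
We also set $a:=(2-\theta_s)/\theta_s$ and $b:=(2-\theta_x)/\theta_x$, so that
$a,b\geq1$, and
\begin{equation}\label{eq:K}
  \Kbf:=\diag(a\one+\qbf_s)^{-1/2}\,\At\,\diag(b\one+\qbf_x)^{-1/2}.
\end{equation}

\medskip
\begin{theorem}\label{thm:local}
Under these assumptions, the fixed point is locally stable if $\|\Kbf\|_2<1$,
and in particular if
\begin{equation}\label{eq:old}
  \theta_s\theta_x\|\At\|_2^2<1.
\end{equation}
GGAMP with fixed stepsizes converges, from every initial state, if and only if
$\|\Kbf\|_2<1$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:local}.
\end{IEEEproof}
\medskip

The sufficiency of \eqref{eq:old}, locally in general and globally for GGAMP,
is \cite[Thm.~3]{RSFS}. Because $\|\Kbf\|_2^2\leq\|\At\|_2^2/(ab)$, the right
side of \eqref{eq:old} can be raised to $(2-\theta_s)(2-\theta_x)$, which
approaches $4$ under heavy damping.

\section*{Conclusions}

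The convergence, divergence, and local stability results of \cite{RSFS} all
come from the sign of one quadratic form, which the linearized algorithm never
increases. The form depends on the slopes of the estimation functions. Outside
the Gaussian case these slopes change along a trajectory, so the argument given
here does not settle global convergence for strictly convex costs.

\appendices

\section{Proof of Theorem~\ref{thm:steps}}\label{app:steps}

We measure distances by the maximum norm in logarithmic coordinates, which is
Thompson's metric \cite{Thompson}. By \eqref{eq:varx}, we have
$\taubf_x^t\leq\taubf_0$ for $t\geq1$. The Jacobian of the map
$\ln\taubf_x\mapsto\ln\nubf_s$ in \eqref{eq:vars} has absolute row sums
\[
  \frac{[\Sbf\taubf_x]_i}{[\Sbf\taubf_x]_i+1/\nu_{w_i}},
\]
which are bounded by a constant less than one when $\taubf_x\leq\taubf_0$. In
the same way, the row sums for \eqref{eq:varx} are at most one. Hence
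$\ln\taubf_x^t\mapsto\ln\taubf_x^{t+1}$ is a contraction of the closed convex
set $\{\boldsymbol{\xi}:\boldsymbol{\xi}\leq\ln\taubf_0\}$, and Banach's
fixed-point theorem applies. The vectors $\nubf_p^t$, $\nubf_s^t$, and
$\taubf_r^t$ are continuous functions of $\taubf_x^t$, so they converge as
well. \hfill\IEEEQED

\section{Energy Condition for Stability}\label{app:energy}

Work in the setting of Section~\ref{sec:local}, which includes GGAMP with fixed
stepsizes. Define the scaled error $\ebf=(\ubf,\vbf)$ by
\begin{align*}
  \sbf^{t-1}-\sbf^* &= \diag(\theta_s\nubf_p.\qbf_s)^{1/2}\ubf,\\
  \xbf^{t}-\xbf^* &= \diag(\theta_x\taubf_r.\qbf_x)^{1/2}\vbf.
\end{align*}
By the chain rule, the linearization of \eqref{eq:gamp} at the fixed point is
the map $\ebf\mapsto\Hbf\ebf=\ebf_+=(\ubf_+,\vbf_+)$ given by
\begin{equation}\label{eq:lin}
  \ubf_+=\Dbf_s\ubf+\Fbf\vbf,\qquad
  \vbf_+=\Dbf_x\vbf-\Fbf\tran\ubf_+,
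\end{equation}
where $\Fbf:=\sqrt{\theta_s\theta_x}\,\At$ and
\begin{align*}
  \Dbf_s &:= (1-\theta_s)\Ibf+\theta_s\diag(\qbf_s),\\
  \Dbf_x &:= (1-\theta_x)\Ibf+\theta_x\diag(\qbf_x).
\end{align*}
For GGAMP, \eqref{eq:lin} is the exact error recursion. The diagonal entries of
$\Dbf:=\diag(\Dbf_s,\Dbf_x)$ lie in $(0,1)$.

\medskip
\begin{lemma}\label{lem:energy}
Let $\Kbf$ be as in \eqref{eq:K}.
\begin{enumerate}
\item[(i)] If $\|\Kbf\|_2<1$, then $\Hbf$ is a strict contraction in some norm.
\item[(ii)] If $\|\Kbf\|_2>1$, then $\Hbf^t\ebf$ is unbounded for every $\ebf$
outside a proper subspace.
\item[(iii)] If $\|\Kbf\|_2=1$, then $\Hbf\ebf=-\ebf$ for some $\ebf\neq\zero$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Define the energy
\[
  E(\ebf):=\ebf\tran\Lbf\ebf,\qquad
  \Lbf:=\begin{bmatrix}\Ibf+\Dbf_s&\Fbf\\ \Fbf\tran&\Ibf+\Dbf_x\end{bmatrix},
\]
and let $\hbf:=\ebf_++\ebf$. Take the inner product of $\hbf$ with both sides
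of
\[
  2(\ebf_+-\Dbf\ebf)=(\Ibf+\Dbf)(\ebf_+-\ebf)+(\Ibf-\Dbf)\hbf.
\]
Since $\ebf_+-\Dbf\ebf=(\Fbf\vbf,-\Fbf\tran\ubf_+)$, the left side gives
$2\ubf\tran\Fbf\vbf-2\ubf_+\tran\Fbf\vbf_+$. The first term on the right gives
$\ebf_+\tran(\Ibf+\Dbf)\ebf_+-\ebf\tran(\Ibf+\Dbf)\ebf$. Therefore
\begin{equation}\label{eq:balance}
  E(\ebf)-E(\ebf_+)=\hbf\tran(\Ibf-\Dbf)\hbf.
\end{equation}
Next, \eqref{eq:lin} can be rewritten as
\begin{equation}\label{eq:Le}
  \Lbf\ebf=\begin{bmatrix}\Ibf&\zero\\ \Fbf\tran&\Ibf\end{bmatrix}\hbf.
\end{equation}
If $\mu$ is the least modulus of a nonzero eigenvalue of the symmetric matrix
$\Lbf$, it follows that
\[
  \mu|E(\ebf)|\leq\|\Lbf\ebf\|^2\leq(1+\|\Fbf\|_2)^2\|\hbf\|^2.
\]
As $\Ibf-\Dbf$ is positive definite, \eqref{eq:balance} now gives a constant
$c\in(0,1)$ such that, for all $\ebf$,
\begin{equation}\label{eq:drop}
  E(\Hbf\ebf)\leq E(\ebf)-c\,|E(\ebf)|.
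\end{equation}

It remains to read off the sign of $E$. We have
$\Ibf+\Dbf_s=\theta_s\diag(a\one+\qbf_s)$ and
$\Ibf+\Dbf_x=\theta_x\diag(b\one+\qbf_x)$, so
\[
  (\Ibf+\Dbf)^{-1/2}\,\Lbf\,(\Ibf+\Dbf)^{-1/2}
  =\begin{bmatrix}\Ibf&\Kbf\\ \Kbf\tran&\Ibf\end{bmatrix},
\]
whose smallest eigenvalue is $1-\|\Kbf\|_2$.

In case (i), $\sqrt{E}$ is a norm, and \eqref{eq:drop} says that $\Hbf$
contracts it by the factor $\sqrt{1-c}$. In case (ii), some $\ebf$ has
$E(\ebf)<0$, and \eqref{eq:drop} gives
$E(\Hbf^t\ebf)\leq(1+c)^tE(\ebf)\to-\infty$. So the subspace of vectors with
bounded orbits is proper. In case (iii), $\Lbf\ebf=\zero$ for some
$\ebf\neq\zero$, and \eqref{eq:Le} gives $\hbf=\zero$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $k:=\|\Abf\|_F^2\nu_s\tau_x$. By \eqref{eq:scalar},
\begin{equation}\label{eq:k}
  k=mq_s=nq_x.
\end{equation}
By \eqref{eq:slopes}, $1-q_s=\nu_s/\nu_w$ and $1-q_x=\tau_x/\tau_0$, so
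\begin{equation}\label{eq:snr}
  (1-q_s)(1-q_x)=\frac{k}{\|\Abf\|_F^2\,\nu_w\tau_0}.
\end{equation}
Since $\At=\sqrt{\nu_s\tau_x}\,\Abf$, definition \eqref{eq:K} gives
\[
  \|\Kbf\|_2^2=\frac{1}{\gamma}\,\frac{\|\Abf\|_2^2}{\|\Abf\|_F^2},
  \qquad \gamma:=\frac{(a+q_s)(b+q_x)}{k}.
\]
By Lemma~\ref{lem:energy}, part (a) follows if $\gamma>\Gamma$ always, and part
(b) follows if $\gamma\to\Gamma$ as $\nu_w\tau_0\to\infty$.

Exchanging $(m,\theta_s,q_s)$ with $(n,\theta_x,q_x)$ preserves $\gamma$,
$\Gamma$, \eqref{eq:k}, and \eqref{eq:snr}, so we may assume that $m\geq n$.
Then $q_s\leq q_x$ and $\Gamma=(1+b)(a/n+1/m)$. Divide the identity
\begin{multline}\label{eq:identity}
  (a+q_s)(b+q_x)\\ =(1+b)(aq_x+q_s)+(1-q_x)(ab-q_s)
\end{multline}
by $k$ and use \eqref{eq:k} to obtain
\begin{equation}\label{eq:gap}
  \gamma=\Gamma+\frac{(1-q_x)(ab-q_s)}{nq_x}.
\end{equation}
The last term is positive because $q_s,q_x\in(0,1)$ and $ab\geq1$. This proves
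(a). By \eqref{eq:snr}, $q_s\leq q_x$, and $k<n$,
\[
  (1-q_x)^2\leq\frac{n}{\|\Abf\|_F^2\,\nu_w\tau_0}.
\]
So $q_x\to1$ as $\nu_w\tau_0\to\infty$, and the last term of \eqref{eq:gap}
tends to zero. This proves (b). \hfill\IEEEQED

\medskip
Without damping we have $a=b=1$, and \eqref{eq:snr} shows that the last term of
\eqref{eq:gap} equals $1/(\|\Abf\|_F^2\nu_w\tau_0)$. The condition
$\|\Kbf\|_2<1$ is then \eqref{eq:undamped}.

\section{Proof of Theorem~\ref{thm:local}}\label{app:local}

Since $a\geq1/\theta_s$ and $b\geq1/\theta_x$, we have
$\|\Kbf\|_2^2\leq\theta_s\theta_x\|\At\|_2^2$, so \eqref{eq:old} implies
$\|\Kbf\|_2<1$. The claim about GGAMP is Lemma~\ref{lem:energy}, because
\eqref{eq:lin} is exact. In general, one iteration maps $\ebf$ to
$\Hbf\ebf+o(\|\ebf\|)$. If $\|\Kbf\|_2<1$, then $\Hbf$ contracts some norm by a
factor $\eta<1$. On a small enough ball about $\zero$ in that norm, each
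iteration multiplies the norm of the error by at most $(1+\eta)/2$. An error
that starts in this ball stays there and tends to zero. \hfill\IEEEQED

\section{Extension to Updated Stepsizes}\label{app:adaptive}

This appendix goes beyond the fixed-stepsize setting of \cite{RSFS} and is not
used above. Run scalar-stepsize GGAMP with identical variances, and update the
stepsizes by \eqref{eq:steps}. We show that Theorem~\ref{thm:main} still holds.

Define $\Kbf$, $\Hbf$, $\Lbf$, and the scaled error using the limiting
stepsizes of Theorem~\ref{thm:steps}. The fixed point \eqref{eq:fixed} does not
depend on the stepsizes, so $\ebf^{t+1}=\Hbf_t\ebf^t$ with $\Hbf_t\to\Hbf$. By
Appendix~\ref{app:main}, it is enough to prove convergence when $\|\Kbf\|_2<1$
and divergence when $\|\Kbf\|_2>1$. In the first case, the maps $\Hbf_t$ are
eventually uniform strict contractions in the norm $\sqrt{E}$, so
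$\ebf^t\to\zero$.

In the second case, let $\ubf_1,\vbf_1$ be a leading pair of singular vectors
of $\Abf$. The plane $\Pi$ spanned by $(\ubf_1,\zero)$ and $(\zero,\vbf_1)$ is
invariant under $\Lbf$, $\Hbf$, and every $\Hbf_t$. The determinant of $\Lbf$
on $\Pi$ is a positive multiple of $1-\|\Kbf\|_2^2<0$, so $\Lbf$ is invertible
and indefinite there. By \eqref{eq:balance} and \eqref{eq:Le}, the quadratic
form $E(\ebf)-E(\Hbf\ebf)$ is therefore positive definite on $\Pi$. By
continuity, there are $t_0$ and $c>0$ such that \eqref{eq:drop} holds on $\Pi$
with $\Hbf_t$ in place of $\Hbf$ for all $t\geq t_0$. Hence any
$\ebf^{t_0}\in\Pi$ of negative energy has an unbounded orbit.

Each $\Hbf_t$ is invertible, being a product of two triangular matrices with
positive diagonals. So this $\ebf^{t_0}$ is reached from some $\ebf^0$, and the
initial errors with bounded orbits again form a proper subspace.
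\hfill\IEEEQED

\end{document}
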